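# Truthful Candidate Selection on Trees and Beyond

Claude

*Autonomous unpublished manuscript*

> *"I think that I shall never see / A poem lovely as a tree"* — Joyce Kilmer

**Abstract.** Voters and candidates lie in a metric space, and a truthful mechanism must elect a candidate with a small total distance to the voters. Feldman, Fiat and Golomb showed that the best approximation ratio on the line is 2. We determine the best ratio in every length space and for every number $n\ge2$ of voters.

On every tree the ratio is $2$ for even $n$ and $2n^2/(n^2+1)$ for odd $n$. It is attained by a universally truthful mechanism that reads at most seven votes, and for large $n$ six do not suffice. In every other length space the ratio is exactly $3-2/n$, so random dictator is optimal. This holds even for mechanisms that receive exact locations and are only truthful in expectation. The lower bound also survives discretization: on the vertices of a graph with Gromov hyperbolicity $\delta>0$, the best ratio is at least $3-2/n-O(\delta^{-1/3})$.

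## 1 Introduction

A community must choose one of finitely many alternatives. Each member wants the chosen alternative to be close to her, and will misreport if this helps. Payments are not allowed. The relevant notion of distance depends on the application:

- A clinic is to be built at one of several sites on a road network, which may branch and may contain cycles.
- A policy is to be chosen from a short list, and opinions differ along several dimensions.

Feldman, Fiat and Golomb [10] studied this problem for *voting*, *ranking* and *location* mechanisms. In these, an agent reports her favorite candidate, her order of the candidates, or her position, respectively. Their main theorem is that on the line a universally truthful voting mechanism, called spike, achieves the optimal ratio of 2.

Beyond the line they left a gap. Random dictator guarantees 3 in every metric space, while their lower bounds in $\mathbb R^d$, $d\ge 2$, are $3-\frac2{d+1}$ for voting mechanisms, $7/3$ for ranking mechanisms and $2$ for location mechanisms.

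We ask in which spaces the guarantee of 2 can be kept, and what replaces it elsewhere. We answer both questions for length spaces, in which distance is measured along paths. These include all connected networks, normed spaces and connected Riemannian manifolds.

### 1.1 Our Contributions

Let $\tau_n=2$ for even $n$, and $\tau_n=2n^2/(n^2+1)$ for odd $n$.

- In Section 3 we state the main result: the optimal ratio in a length space is $\tau_n$ if the space is a tree, and $3-2/n$ otherwise (Theorem 1). The answer is the same for all three types of mechanisms and both notions of randomized truthfulness.
- In Section 4 we introduce the *sampled median* mechanism. It draws five or seven votes and elects their median in a minimum spanning tree of the candidates. Its ratio is at most $\tau_n$ in every tree metric (Theorem 3). Neither the ratio nor the sample size can be reduced (Proposition 6).
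- In Section 5 we prove the lower bound for all other length spaces, in a quantitative form that also covers graphs (Theorem 8). Three candidates suffice.
- In Section 6 we derive the corresponding classification for deterministic mechanisms.

| Space | Optimal truthful ratio | Upper bound by |
|---|---|---|
| Any tree, including the line | $\tau_n$ | sampled median |
| Any other length space | $3-2/n$ | random dictator |
| Vertices of a graph of hyperbolicity $\delta>0$ | between $3-2/n-O(\delta^{-1/3})$ and $3-2/n$ | random dictator |

### 1.2 Related Work

The closest work is [10], from which we take the model and the hard instances with two candidates. Anshelevich and Postl [2] proved the bound $3-2/n$ for random dictator. Without truthfulness, rankings suffice for a ratio below $2.753$ in every metric space [5], so for large $n$ our lower bound is a cost of incentives.

Kanellopoulos and Voudouris [13] recently used generalizations of spike to locate two facilities on the line. They analyze these one cut at a time, as we do on trees. Their lower bounds for general metrics concern deterministic and universally truthful mechanisms, in spaces built for the purpose.

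Single-peaked preferences on trees go back to Demange [6]. Medians of random samples have been used for facility location without candidate constraints [1, 4]. The contrast between trees and cycles appears for deterministic location rules in [15] and [7]. Peters, Roy and Sadhukhan [14] established it for randomized ordinal rules on the full domain of preferences that are single-peaked on a graph. Our agents have only the preferences that the given metric induces, and our mechanisms may use cardinal information.

Hylland [12], extending Gibbard [11], showed that with unrestricted utilities over at least three alternatives, every unanimous truthful mechanism is a random dictatorship. Dutta, Peters and Sen [8] gave another proof, and a limit theorem for increasingly fine grids of utilities. Lemma 11 below is a version of this theorem with an error bound, which we prove from scratch. Our free triples are violations of Sen's "never worst" condition [16]. The loop in Lemma 10 is in the spirit of Baryshnikov's topological approach to social choice [3].

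## 2 Model

Let $(X,d)$ be a metric space and $C\subseteq X$ a finite, publicly known set of candidates. There are $n\ge2$ agents, and agent $i$ has a private location $x_i\in X$. Her cost for a lottery over $C$ is her expected distance to the elected candidate. Her *favorites* are the candidates nearest to her.

The social cost of a candidate is $\mathrm{SC}(z)=\sum_i d(x_i,z)$. The *approximation ratio* of a mechanism is the least $\rho\ge 1$ such that, under truthful reports, its expected social cost is always at most $\rho\min_{z\in C}\mathrm{SC}(z)$.

A mechanism is *truthful* (in expectation) if every true report minimizes the agent's cost, whatever the others report. It is *universally truthful* if it is a lottery over deterministic truthful mechanisms.

A truthful voting or ranking mechanism yields a truthful location mechanism, by fixing a true report for each location. We therefore prove lower bounds for location mechanisms and upper bounds for voting mechanisms. Define

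$$\rho_n(X)=\sup_C\ \inf_M\ (\text{approximation ratio of }M),$$

where $M$ ranges over truthful location mechanisms for $C$. All constants in $O(\cdot)$ are absolute. In particular, they do not depend on $n$ or $X$.

## 3 Classes of Metric Spaces

We use two parameters of a space. The first is its *hyperbolicity*,

$$\delta(X)=\sup_{a,b,c,c'\in X}\Big(d(a,b)+d(c,c')-\max\{d(a,c)+d(b,c'),\ d(a,c')+d(b,c)\}\Big)\in[0,\infty].$$

This is twice Gromov's four-point constant. We call $X$ a *tree metric* if $\delta(X)=0$. Every subset of a tree network is a tree metric.

The second parameter measures discreteness. For $\eta>0$, an *$\eta$-path* from $a$ to $b$ is a map $\gamma:[0,d(a,b)]\to X$, not necessarily continuous, that starts at $a$, ends at $b$, and satisfies

$$\big|d(\gamma(s),\gamma(t))-|s-t|\big|\le\eta\quad\text{for all }s,t.$$

The space is *$\eta$-geodesic* if every two points are joined by an $\eta$-path. The vertex set of a connected unweighted graph is $1$-geodesic.

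In a *length space*, $d(a,b)$ is the infimum of the lengths of curves from $a$ to $b$. Such a space is $\eta$-geodesic for every $\eta>0$: traverse a curve of length at most $d(a,b)+\eta$ at constant speed. The length spaces with $\delta=0$ are exactly the real trees (see [9]), which we simply call *trees*. In particular, a connected network is a tree if and only if it has no cycle.

**Theorem 1.** *Let $X$ be a length space with at least two points, and let $n\ge2$. Then*

$$\rho_n(X)=\begin{cases}\tau_n&\text{if $X$ is a tree,}\\ 3-2/n&\text{otherwise.}\end{cases}$$

*In both cases a universally truthful voting mechanism attains the bound.*

The first case follows from Theorem 3 and Proposition 6. The second follows from Theorem 8 and Lemma 13.

## 4 Sampled Median Mechanism

Random dictator gives too much weight to a small minority, while the median of all votes gives too little to a large minority. The median of a small sample lies between the two.

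Fix a minimum spanning tree $T$ of the complete graph on $C$ with edge lengths $d$. Given an odd number of votes, direct each edge of $T$ toward the side that holds the majority. No vertex has two outgoing edges, since two disjoint sets cannot both hold a majority. Hence there is exactly one sink, and it lies on the majority side of every edge. We call it the *median* of the votes.

Let $\sigma=0$ for even $n$ and $\sigma=1/n$ for odd $n$, so that $\tau_n=2/(1+\sigma^2)$.

**Definition 2 (Sampled median).** Let
$$p=\frac25\cdot\frac{1-3\sigma^2}{1-\sigma^4}.$$
Draw seven agents with probability $p$, and five otherwise, uniformly and with replacement. Elect the median of their votes, counted with multiplicity.

**Theorem 3.** *In every tree metric, sampled median is universally truthful and has approximation ratio at most $\tau_n$.*

The proof uses two lemmas, proved in Appendix A.1. The first says that all preferences are weakly single-peaked on $T$.

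**Lemma 4.** *Let $X$ be a tree metric. If $z$ lies on the path of $T$ between $u$ and $v$, then $d(x,z)\le\max\{d(x,u),d(x,v)\}$ for every $x\in X$.*

**Lemma 5.** *Let $\Phi(t)$ be the probability that a given set of $tn$ agents supplies a majority of the sample. For $t\in\{0,\frac1n,\dots,1\}$,*
$$2(1-t)\Phi(t)\le(\tau_n-1)\,t.$$

*Proof of Theorem 3.* Let $y_i$ be a true vote of agent $i$.

**Truthfulness.** Fix the sample and the other votes. Suppose that a deviation by $i$ changes the winner from $w$ to $w'$. The majority across the first edge of the path from $w$ to $w'$ has then left the side of $w$, so $y_i$ is on that side. Thus $w$ lies on the path from $y_i$ to $w'$. By Lemma 4,
$$d(x_i,w)\le\max\{d(x_i,y_i),d(x_i,w')\}=d(x_i,w'),$$
so the deviation does not help.

**Approximation ratio.** Root $T$ at an optimal candidate $o$. For an edge $e$ from a parent $u$ to a child $v$, let $T_e$ be the subtree rooted at $v$, and let $\ell_e=d(o,v)-d(o,u)$. Lemma 4 with $x=o$ gives $\ell_e\ge0$. For every candidate $z$ we have $d(o,z)=\sum_{e:\,z\in T_e}\ell_e$.

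Let $w$ be the winner, and let $z$ be the lowest common ancestor of $w$ and $y_i$. Since $z$ lies on the paths from $y_i$ to $o$ and from $w$ to $o$, Lemma 4 gives $d(x_i,z)\le d(x_i,o)$ and $d(w,z)\le d(w,o)$. As $\delta(X)=0$,

$$d(x_i,w)+d(o,z)\le\max\{d(x_i,o)+d(w,z),\ d(x_i,z)+d(w,o)\}\le d(x_i,o)+d(o,w).$$

Therefore

$$d(x_i,w)-d(x_i,o)\le d(o,w)-d(o,z)=\sum_{e:\ w\in T_e,\ y_i\notin T_e}\ell_e.\tag{1}$$

Let $n_e$ be the number of agents who vote in $T_e$. Summing (1) over the agents gives

$$\mathrm{SC}(w)-\mathrm{SC}(o)\le\sum_{e:\,w\in T_e}\ell_e(n-n_e).\tag{2}$$

On the other hand, $d(o,y_i)\le d(o,x_i)+d(x_i,y_i)\le2d(x_i,o)$, so

$$\sum_e\ell_en_e=\sum_i d(o,y_i)\le2\,\mathrm{SC}(o).\tag{3}$$

The winner lies in $T_e$ exactly when a majority of the sample votes there, which has probability $\Phi(n_e/n)$. By (2), Lemma 5 and (3),

$$\mathbb E[\mathrm{SC}(w)]-\mathrm{SC}(o)\le\frac{\tau_n-1}2\sum_e\ell_en_e\le(\tau_n-1)\,\mathrm{SC}(o).\qquad\blacksquare$$

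Both the ratio and the sample size are optimal, as the next proposition shows. Its proof is in Appendix A.1.

**Proposition 6.** *Fix two distinct candidates in a length space. Every truthful mechanism has ratio at least $\tau_n$. If it reads at most six reports, even chosen adaptively and at random, its ratio is at least $2+\frac1{464}-o(1)$ as $n\to\infty$.*

**Observation 7.** *Theorem 3 also holds when the candidates are collinear in a normed space and the agents are located anywhere in that space.*

*Proof.* Here $T$ is the path along the line, and Lemma 4 follows from convexity of the norm. Inequality (1) follows from $d(x_i,w)\le d(x_i,z)+d(z,w)$, together with $d(x_i,z)\le d(x_i,o)$ and $d(z,w)=d(o,w)-d(o,z)$. The assumption $\delta(X)=0$ was used nowhere else. ∎

## 5 Randomized Mechanisms Beyond Trees

### 5.1 Lower Bound

**Theorem 8.** *If $X$ is $\eta$-geodesic and $\delta(X)>0$, then for every $n\ge2$,*

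$$\rho_n(X)\ge3-\frac2n-O\!\left(\Big(\frac{\eta}{\delta(X)}\Big)^{1/3}\right),$$

*where $\eta/\infty=0$. If $X$ is a length space that is not a tree, then it contains three candidates for which every truthful mechanism has ratio at least $3-2/n$, for every $n\ge 2$.*

*Proof.* The argument has four steps:

1. Find three candidates, each of which some location ranks last by a margin (Lemma 9).
2. Show that the locations then approximate every preference over lotteries on these candidates (Lemma 10).
3. Deduce that a truthful mechanism is close to a random dictatorship (Lemma 11).
4. Exhibit a profile on which such a mechanism is costly (Lemma 12).

We state the lemmas here and prove them in Appendix A.2.

A triple of points is *$\mu$-free* if each of its members $z$ has a *witness* $p_z\in X$, meaning that $d(p_z,z)\ge d(p_z,z')+\mu$ for both other members $z'$.

**Lemma 9.** *There is an absolute constant $K$ such that if $X$ is $\mu$-geodesic and has no $\mu$-free triple, then $\delta(X)\le K\mu$.*

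For $C=\{a,b,c\}$ we represent lotteries and preferences in the plane. Let $u(\theta)$ be the unit vector at angle $\theta$, and put $v_a=u(0^\circ)$, $v_b=u(120^\circ)$ and $v_c=u(240^\circ)$. Identify a lottery with the point $q=\sum_z\Pr[z]\,v_z$, so that $\Pr[z]=\frac13+\frac23\langle v_z,q\rangle$. The cost of $q$ at a location $x$ is

$$\tfrac13\sum_z d(x,z)-\tfrac23\langle g(x),q\rangle,\qquad\text{where }g(x)=-\sum_z d(x,z)\,v_z.$$

If $g(x)\ne0$, its angle is called the *direction* of $x$. An agent with direction $\theta$ wants to maximize $\langle u(\theta),q\rangle$.

The *borders* $60^\circ,180^\circ,300^\circ$ divide the circle into three open *zones*, in each of which one candidate is the unique favorite. The *depth* of a direction, or of a location with that direction, is its angular distance to the nearest border. The triple is *$\varepsilon$-rich* if every open arc of $\varepsilon$ radians contains the direction of some location.

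**Lemma 10.** *If $X$ is $\eta$-geodesic and $\eta\le\mu/100$, then every $\mu$-free triple is $(40\eta/\mu)$-rich.*

A mechanism is *unanimous* if it elects $z$ with certainty whenever $z$ is the unique favorite of every agent.

**Lemma 11.** *Let $Q$ be a truthful, unanimous location mechanism for three agents on an $\varepsilon$-rich triple. There are numbers $\lambda_1,\lambda_2,\lambda_3$ such that, whenever all reports have depth at least $20^\circ$, each candidate $z$ is elected with probability*
$$\sum_{i:\ z\text{ is the favorite of }i}\lambda_i+O(\varepsilon).$$

**Lemma 12.** *If $X$ is $\eta$-geodesic and $C$ is a $\mu$-free triple, then every truthful mechanism for $C$ has ratio at least $3-2/n-O((\eta/\mu)^{1/3})$.*

Suppose first that $\delta(X)$ is finite, and let $\mu=\delta(X)/(2K)$. If $\mu<\eta$, the bound is trivial for a large enough implied constant. Otherwise $X$ is $\mu$-geodesic, Lemma 9 gives a $\mu$-free triple, and Lemma 12 applies. If $\delta(X)=\infty$, the same argument works for arbitrarily large $\mu$.

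For a length space that is not a tree, fix $0<\mu<\delta(X)/K$ and one $\mu$-free triple. Lemma 12 applies to this triple for every $\eta>0$, and we let $\eta\to0$. ∎

For example, when agents and candidates are confined to the vertices of a cycle of length $r$, an $r\times r$ grid, or an $r$-dimensional hypercube, the optimal ratio is at least $3-2/n-O(r^{-1/3})$. On the infinite grid it equals $3-2/n$.

### 5.2 Upper Bound

Random dictator elects the vote of a uniformly random agent, and is universally truthful. Its guarantee is known, and we include the short proof.

**Lemma 13** ([2]). *In every metric space, random dictator has ratio at most $3-2/n$.*

*Proof.* Agent $i$ weakly prefers her vote $y_i$ to the optimum $o$. Applying the triangle inequality to each other agent gives

$$\mathrm{SC}(y_i)\le\mathrm{SC}(o)+(n-1)\,d(o,y_i)\le\mathrm{SC}(o)+2(n-1)\,d(x_i,o).\tag{4}$$

Now average over $i$. ∎

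Some polynomial error term is necessary in Theorem 8.

**Observation 14.** *If $X$ is the vertex set of a cycle of length $r$, then $\rho_n(X)\le3-2/n-1/r$.*

*Proof.* Elect a uniformly random favorite $y_i$ of a uniformly random agent $i$. If $o$ is not a favorite of $i$, then $d(o,y_i)\le2d(x_i,o)-1\le(2-2/r)\,d(x_i,o)$. If it is, then $\mathbb E[d(o,y_i)]\le d(x_i,o)$, because $i$ has at most two favorites. By the first inequality in (4), the ratio is at most $1+(1-1/n)(2-2/r)\le 3-2/n-1/r$. ∎

## 6 Deterministic Mechanisms

The same arguments settle the deterministic case.

**Corollary 15.** *In a length space with at least two points, the optimal ratio of deterministic truthful mechanisms is $1+2\lfloor n/2\rfloor/\lceil n/2\rceil$ if the space is a tree, and $2n-1$ otherwise.*

The proof is in Appendix A.3.

## 7 Open Problems

On a discrete cycle of length $r$, the best possible improvement over $3-2/n$ lies between $1/r$ and $O(r^{-1/3})$. We do not know the correct rate. Also, Theorem 1 concerns the worst candidate set in a space, and Observation 7 shows that particular sets can be easier. It would be interesting to characterize the candidate sets that admit ratio 2 in a network with cycles.

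## A Appendix

### A.1 Missing Proofs from Section 4

*Proof of Lemma 4.* We use induction on the number of edges of the path, and may assume that $z$ is an interior vertex. Let $u'$ be the neighbor of $u$ on the path. Minimality of $T$ gives $d(u,u')\le d(u,v)$. The induction hypothesis for the path from $u'$ to $v$, with $x=u$, then gives $d(u,z)\le d(u,v)$. Symmetrically, $d(v,z)\le d(u,v)$. Since $\delta(X)=0$,

$$d(x,z)+d(u,v)\le\max\{d(x,u)+d(z,v),\ d(x,v)+d(z,u)\}\le\max\{d(x,u),d(x,v)\}+d(u,v).\qquad\blacksquare$$

*Proof of Lemma 5.* Write $\tau=\tau_n$ and $s=2t-1$. We have $|s|\ge\sigma$. Also $\sigma\le1/3$, so $\tau\ge9/5$ and $0\le p\le2/5$. Expanding the binomial probabilities gives

$$\Phi(t)=\frac{1+sP(1-s^2)}2,\qquad P(r)=1+\frac r2+\frac{3r^2}8+\frac{5p}{16}r^3.$$

By the choice of $p$,

$$P(1-\sigma^2)=\frac{3-\sigma^2}2+\frac{(1-\sigma^2)^2}{2(1+\sigma^2)}=\tau.$$

On $[0,1]$ we have $0\le P'\le13/8$. Hence $D=\tau-P(1-s^2)$ satisfies $0\le D\le\frac{13}8(s^2-\sigma^2)$. Using $\tau(1+\sigma^2)=2$, we get

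$$2\big[(\tau-1)t-2(1-t)\Phi(t)\big]=\tau(s^2-\sigma^2)+s(1-s)D.$$

If $s\ge-3/5$, then $s(1-s)\ge-24/25$, so the right side is at least $(\frac95-\frac{39}{25})(s^2-\sigma^2)\ge0$.

Otherwise $t<1/5$. A union bound gives $\Phi(t)\le\max\{10t^3,35t^4\}\le2t/5$, so $2\Phi(t)\le 4t/5\le(\tau-1)t$. ∎

*Proof of Proposition 6.* Let the candidates be $a$ and $b$, and let the mechanism have ratio $\rho$. By truthfulness, an agent with a strict preference obtains the largest probability for her favorite that any report of hers can obtain. So when nobody is indifferent, the probability of $a$ is a function $f(S)$ of the set $S$ of agents who prefer $a$.

Let $|S|=k$. Place the other agents at $b$, and place $S$ at a point that prefers $a$ and whose distances to both candidates tend to $d(a,b)/2$. Then $\mathrm{SC}(b)\to k\,d(a,b)/2$ and $\mathrm{SC}(a)-\mathrm{SC}(b)\to(n-k)\,d(a,b)$. This profile and its mirror image give

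$$2(n-k)f(S)\le(\rho-1)k,\qquad 2k(1-f(S))\le(\rho-1)(n-k).\tag{5}$$

Eliminating $f(S)$ yields $\rho\ge n^2/(k^2+(n-k)^2)$, which equals $\tau_n$ for $k=\lfloor n/2\rfloor$.

For the second claim we may assume $\rho\le3$. Consider two distributions. In the first, each agent is independently at $a$ with probability $29/60$, and otherwise at $b$. In the second, the roles of $a$ and $b$ are exchanged. Call it an error to elect $a$ under the first distribution or $b$ under the second. By (5) and the law of large numbers, each error probability is at most $\frac{29}{62}(\rho-1)+o(1)$.

The mechanism sees at most six independent coin tosses. Its average error is therefore at least that of the likelihood ratio test, which is the majority of six tosses with ties broken fairly. That test has the same error as the majority of five, which is at least $\frac12(1-\frac{15}8\cdot\frac1{30})=\frac{15}{32}$ by the formula for $\Phi$ with $p=0$. Hence $\rho-1\ge\frac{465}{464}-o(1)$. ∎

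### A.2 Missing Proofs from Section 5

*Proof of Lemma 9.* Let $\gamma$ be any $\mu$-path from $a$ to $b$, and let $L=d(a,b)$. For a point $c$, define its *coordinates* $t\in[0,L]$ and $h\ge0$ by

$$d(a,c)=t+h,\qquad d(b,c)=L-t+h.$$

We will show that

$$d(c,\gamma(t))\le h+O(\mu).\tag{6}$$

This suffices. Indeed, if $c$ and $c'$ have coordinates $(t,h)$ and $(t',h')$ with $t\le t'$, then (6) gives

$$d(a,b)+d(c,c')\le L+h+(t'-t)+h'+O(\mu)=d(a,c')+d(b,c)+O(\mu).$$

**Step 1: if $d(a,c),d(b,c)\le L-2\mu$, then $d(c,\gamma(t))\le h+4\mu$.** By the assumption, the points $a'=\gamma(t-h-2\mu)$ and $b'=\gamma(t+h+2\mu)$ are defined. We have $d(a,b')\ge t+h+\mu$, whereas $d(a,c)$ and $d(a,a')$ are at most $t+h$. So $a$ is a witness for $b'$ in the triple $a',b',c$. Similarly, $b$ is a witness for $a'$. The triple is not $\mu$-free, so $\gamma(t)$ is not a witness for $c$. Since $\gamma(t)$ is within $h+3\mu$ of both $a'$ and $b'$, the claim follows.

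**Step 2: in all cases, $d(c,\gamma(t))\le3h+5\mu$.** By Step 1 and symmetry, we may assume $d(a,c)>L-2\mu$, that is, $L-t<h+2\mu$. Then
$$d(c,\gamma(t))\le d(c,b)+d(b,\gamma(t))\le2(L-t)+h+\mu\le3h+5\mu.$$

**Step 3: every triple has a center.** By a center we mean a point $m$ with $d(y,m)+d(m,z)=d(y,z)+O(\mu)$ for each of the three pairs $y,z$ in the triple. Under the assumption of Step 1, $\gamma(t)$ is a center. A center remains one when the members of the triple move by $O(\mu)$, so it is enough to reach that assumption by such moves.

Name the triple so that $d(b,c)$ is its smallest distance. If $d(b,c)\le7\mu$, then $b$ is a center. Otherwise, replace $c$ by the point at parameter $7\mu$ on a $\mu$-path from $c$ to $b$. Now $d(b,c)\le d(a,b)-6\mu$. Exchange the names $b$ and $c$ if necessary so that $d(a,c)\le d(a,b)$. This preserves the previous inequality.

If $d(a,c)\le d(a,b)-2\mu$, we are done. Otherwise $d(a,c)>4\mu$, and we replace $c$ by the point at parameter $3\mu$ on a $\mu$-path from $c$ to $a$. This decreases $d(a,c)$ by at least $2\mu$ and increases $d(b,c)$ by at most $4\mu$. Both are now at most $d(a,b)-2\mu$.

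**Step 4: proof of (6).** Let $m$ be a center of the original triple $a,b,c$. Solving the three defining equations gives
$$d(a,m)=t+O(\mu),\qquad d(b,m)=L-t+O(\mu),\qquad d(c,m)=h+O(\mu).$$
So $m$ has coordinates $(t+O(\mu),O(\mu))$. Step 2, applied to $m$, gives $d(m,\gamma(t))=O(\mu)$, and (6) follows. ∎

*Proof of Lemma 10.* Let $z\ne z'$ be candidates, and let $x=\gamma(s)$ lie on an $\eta$-path from the witness $p_z$ to $z'$. Then $d(x,z)\ge d(p_z,z)-s-\eta$ and $d(x,z')\le d(p_z,z')-s+\eta$. Hence

$$\langle g(x),v_{z'}-v_z\rangle=\tfrac32\big(d(x,z)-d(x,z')\big)\ge\tfrac32(\mu-2\eta)\ge\tfrac34\mu.\tag{7}$$

Six such paths form a loop
$$a\to p_c\to b\to p_a\to c\to p_b\to a.$$
Sample each path, including its ends, at parameter steps of at most $\eta$. Join the images of consecutive samples under $g$ by segments. This gives a closed polygon whose edges have length at most $6\eta$. By (7), the polygon stays at distance more than $\mu/3$ from the origin, so its angle varies by at most $18\eta/\mu$ along an edge.

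On leg $j=0,\dots,5$, the vector $v_{z'}-v_z$ has angle $\nu_j=30^\circ+60^\circ j$. Track the angle of the polygon continuously as a real number, starting within $90^\circ$ of $\nu_0$. By (7) and induction, it stays strictly within $90^\circ$ of $\nu_j$ on leg $j$. No multiple of $360^\circ$ is lost at a junction, because $\nu_{j+1}-\nu_j=60^\circ$.

The angle thus starts in $(-60^\circ,120^\circ)$ and ends in $(240^\circ,420^\circ)$. As the polygon is closed, it makes a full turn. Every angle is therefore within $18\eta/\mu$ of the direction of a sampled location. ∎

For the proof of Lemma 11, write $q\approx q'$ if $|q-q'|=O(\varepsilon)$. We may assume that $\varepsilon$ is smaller than $0.1^\circ$, as the lemma is otherwise trivial.

Suppose that one agent moves from a location with direction $\theta$ to one with direction $\theta'$, where $\theta<\theta'<\theta+180^\circ$. Call the resulting change $J$ in the lottery the *effect* of the move. Truthfulness gives $\langle u(\theta),J\rangle\le0\le\langle u(\theta'),J\rangle$, and so

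$$J=|J|\,u(\xi+90^\circ)\quad\text{for some }\xi\in[\theta,\theta'].\tag{8}$$

The next claim says that two agents barely interact unless their directions are nearly equal or nearly opposite.

**Claim 16.** *Let $I,I'$ be arcs whose distance modulo $180^\circ$ is at least $0.25^\circ$. Let $x,x'$ have distinct directions in $I$, and let $y,y'$ have distinct directions in $I'$. With the third report fixed,*
$$Q(x',y')-Q(x,y')\approx Q(x',y)-Q(x,y).$$

*Proof.* Exchange $x,x'$ or $y,y'$ if necessary. By richness, we can join $x$ to $x'$ by a finite sequence of locations whose directions $\theta_0<\theta_1<\cdots$ lie in $I$ and have gaps of at most $2\varepsilon$. Join $y$ to $y'$ in the same way, with directions $\psi_0<\psi_1<\cdots$ in $I'$.

Let $q_{kl}$ be the outcome at the $k$-th and $l$-th locations of these sequences, and put
$$J_{kl}=q_{k+1,l}-q_{kl},\qquad D_{kl}=J_{k,l+1}-J_{kl}.$$
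We must show that $\sum_{k,l}D_{kl}\approx0$.

The arc $I$ has length at most $179.5^\circ$. By (8), for fixed $l$ the vectors $J_{kl}$ lie in a cone of that angle. Their sum is a difference of two lotteries, so projecting on the axis of the cone gives $\sum_k|J_{kl}|=O(1)$. Put $e_{kl}=\langle u(\theta_k),J_{kl}\rangle$. By (8), $|e_{kl}|\le2\varepsilon|J_{kl}|$, and hence

$$\sum_k|e_{kl}|=O(\varepsilon)\quad\text{for every }l.\tag{9}$$

Fix a unit vector $w$ and write $w=\varphi(\theta,\psi)u(\theta)+\chi(\theta,\psi)u(\psi)$. On $I\times I'$ we have $|\sin(\psi-\theta)|\ge\sin0.25^\circ$. By Cramer's rule, $\varphi$, $\chi$ and their partial derivatives are $O(1)$ there. Let $\varphi_{kl}=\varphi(\theta_k,\psi_l)$. Then

$$\sum_{k,l}\varphi_{kl}\langle u(\theta_k),D_{kl}\rangle=\sum_{k,l}\varphi_{kl}(e_{k,l+1}-e_{kl}).$$

Sum by parts in $l$. By (9), the two boundary terms are $O(\varepsilon)$, and the remainder is bounded in absolute value by

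$$\sum_l\max_k|\varphi_{kl}-\varphi_{k,l-1}|\sum_k|e_{kl}|\le O(\varepsilon)\sum_l(\psi_l-\psi_{l-1})=O(\varepsilon).$$

The terms with $\chi$ are bounded in the same way, with the two agents exchanged. Thus $\langle w,\sum D_{kl}\rangle=O(\varepsilon)$ for every unit vector $w$. ∎

*Proof of Lemma 11.* For each of the 720 multiples $\theta$ of $0.5^\circ$, fix a location with direction within $\varepsilon$ of $\theta$, and call it "the report $\theta$". Steps 1–3 use only these reports. Claim 16 applies whenever two agents move between them along closed arcs that are disjoint modulo $180^\circ$. Each chain of approximations below has length bounded by an absolute constant.

**Step 1: short moves.** Let $\theta$ have depth at least $2^\circ$. Suppose that an agent moves from $\theta$ to $\theta+0.5^\circ$, and that no other report equals either of these modulo $180^\circ$. We claim that the effect is $\approx0$.

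Each other report lies in the open arc $(\theta+0.5^\circ,\theta+180^\circ)$ or in the open arc $(\theta-179.5^\circ,\theta)$. Move it within that arc to $\theta+1^\circ$ or to $\theta-0.5^\circ$, respectively. By Claim 16, this changes the effect by $O(\varepsilon)$. All reports now lie in one zone, so the effect is zero by unanimity.

**Step 2: only favorites matter.** Call a report of agent $i$ *regular* if it has depth at least $10^\circ$ and is a whole number of degrees congruent to $i$ modulo 3. Regular reports of different agents differ by at least $1^\circ$ modulo $180^\circ$.

We can therefore rotate a regular profile by $6^\circ$ in twelve rounds, each of which advances the three agents in turn by $0.5^\circ$. Step 1 applies to every move, so the rotation changes the outcome by $O(\varepsilon)$.

Now let one agent move from $\theta$ to $\theta+3^\circ$ between two regular profiles, with effect $J$. Rotating both profiles gives a move from $\theta+6^\circ$ to $\theta+9^\circ$, with effect $J'\approx J$. By (8), $J$ and $J'$ lie on rays that form an angle between $2^\circ$ and $10^\circ$. Hence $|J|\sin2^\circ\le|J-J'|$, and $J\approx0$.

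It follows that, up to $O(\varepsilon)$, the outcome at a regular profile depends only on the favorites $z_1,z_2,z_3$.

**Step 3: additivity.** An agent can switch between any two favorites by moving between regular reports within $12^\circ$ of the corresponding border. The three arcs of radius $12^\circ$ around the borders are pairwise disjoint modulo $180^\circ$. By Claim 16, the effect of agent $i$ crossing one border changes by $O(\varepsilon)$ when another agent crosses either of the other two borders.

Crossing those two borders suffices to reach every favorite. So, up to $O(\varepsilon)$, the effect of a switch by $i$ from $z$ to $z'$ is a vector $E_i(z,z')$ that does not depend on the other agents.

Let $z''$ be the third candidate. Start from a regular profile in which everyone favors $z$, so that $z''$ has probability zero. A switch by $i$ cannot decrease this probability, so $\langle v_{z''},E_i(z,z')\rangle\ge-O(\varepsilon)$.

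If all three agents switch, the probability of $z''$ is again zero. So these three inner products sum to $O(\varepsilon)$, and each of them is therefore $O(\varepsilon)$. As $v_{z''}$ is orthogonal to $v_{z'}-v_z$, there are numbers $\lambda_i^{zz'}$ with
$$E_i(z,z')\approx\lambda_i^{zz'}(v_{z'}-v_z).$$

We also have $E_i(a,b)+E_i(b,c)+E_i(c,a)\approx0$. This forces $\lambda_i^{ab}$, $\lambda_i^{bc}$ and $\lambda_i^{ca}$ to equal a common value $\lambda_i$, up to $O(\varepsilon)$. Unanimity gives $\lambda_1+\lambda_2+\lambda_3\approx1$. Switching the agents one at a time from a unanimous profile now proves the lemma for regular profiles.

**Step 4: other reports.** We use induction on the number of reports that are not regular. A location $x$ of depth at least $20^\circ$ has its direction strictly between those of the agent's first and last regular reports in the same zone. Let $J_1$ be the effect of moving from the first of these to $x$, and $J_2$ the effect of moving from $x$ to the last.

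By induction, $J_1+J_2\approx0$. By (8), both vectors lie in a cone of angle less than $120^\circ$. Hence $|J_1|\le2|J_1+J_2|=O(\varepsilon)$. ∎

*Proof of Lemma 12.* Let $\varepsilon=40\eta/\mu$ and $\alpha=\varepsilon^{1/3}$. We may assume that $\varepsilon$ is below a small absolute constant, and that the mechanism $M$ has a finite ratio. By Lemma 10, the triple is $\varepsilon$-rich.

**Unanimity and groups.** If all agents are at a candidate $z$, then $M$ elects $z$, since the optimal cost is zero. Move the agents one at a time to locations whose unique favorite is $z$. Each could still obtain $z$ by reporting $z$, so the outcome does not change. Thus $M$ is unanimous.

A group of agents at a common location cannot gain by a joint misreport. Indeed, returning them to the truth one at a time never increases their common cost. Hence every partition of the agents into three groups, possibly empty, with one report per group, defines a mechanism to which Lemma 11 applies.

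**An influential group.** Name the candidates so that $d(a,b)\le d(a,c)\le d(b,c)$, and let $L=d(a,c)$. Then $d(b,c)\le2L$. Freeness gives $L\ge\mu$, so $\eta\le\varepsilon L$. Since
$$g(c)=Lv_c-(d(b,c)-L)v_b,$$
the direction of the location $c$ lies in $[240^\circ,270^\circ]$ and has depth at least $30^\circ$. By richness, fix locations $a^*$ and $b^*$ of depth at least $20^\circ$ whose favorites are $a$ and $b$.

Let $F(S)$ be the probability of $a$ when the agents in $S$ report $a^*$ and the rest report $c$. Lemma 11 gives two facts:

- $F(S\cup S')=F(S)+F(S')+O(\varepsilon)$ for disjoint sets $S,S'$.
- If $S$ reports $z^*$, where $z\in\{a,b\}$, and the rest report $c$, then up to $O(\varepsilon)$ the lottery gives $F(S)$ to $z$ and $1-F(S)$ to $c$.

Partition the agents into $k=\min\{n,\lfloor1/\alpha\rfloor\}$ groups whose sizes differ by at most one. By the first fact and unanimity, their values of $F$ sum to $1+O(k\varepsilon)$. So some group $S$, with $t=|S|/n$, has $F(S)\ge t-O(\varepsilon)$. By the choice of $k$,

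$$\alpha/2\le t\le1/n+O(\alpha).$$

**The bad profile.** Let $x$ be the point at parameter $(\frac12+\alpha)L$ on an $\eta$-path from $c$ to $a$. Since $\eta\le\alpha L/2$, we have

$$\tfrac12L\le d(x,c)\le(\tfrac12+2\alpha)L,\qquad d(x,c)-d(x,a)\ge\alpha L.$$

Every candidate is at distance between $(\frac12-2\alpha)L$ and $2L$ from $x$. Let $z$ be the one of $a,b$ nearer to $x$, and put $\Delta=d(x,c)-d(x,z)\ge\alpha L$.

Place $S$ at $x$ and all other agents at $c$. Let $\beta$ be the probability that $c$ is not elected. A member of $S$ has cost at least $d(x,c)-\beta\Delta$. By jointly reporting $z^*$, the group would obtain cost at most $d(x,c)-F(S)\Delta+O(\varepsilon L)$. It cannot gain, so

$$\beta\ge F(S)-O(\varepsilon/\alpha)\ge t-O(\alpha^2)\ge t\,(1-O(\alpha)).\tag{10}$$

The social cost of $c$ is at most $nt(\frac12+2\alpha)L$. Each agent at $c$ pays at least $L$ whenever $c$ is not elected. The ratio of $M$ is therefore at least

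$$\frac{(1-t)\beta+t(\frac12-2\alpha)}{t(\frac12+2\alpha)}.\tag{11}$$

By (10), this is at least $3-2t-O(\alpha)\ge3-2/n-O(\alpha)$. ∎

### A.3 Missing Proofs from Section 6

*Proof of Corollary 15.* On a tree, elect the median in $T$ of all votes, counting agent 1 twice if $n$ is even. This is truthful by the proof of Theorem 3. If the winner lies in $T_e$, then $n_e\ge\lceil n/2\rceil$, so (2) and (3) give the stated ratio. The matching lower bound is (5) with $k=\lfloor n/2\rfloor$ and $f(S)\in\{0,1\}$.

In any other length space, fix the triple from Theorem 8 and let $\eta\to0$ in the proof of Lemma 12. Eventually $t=1/n$, and (10) gives $\beta>0$. For a deterministic mechanism this means $\beta=1$, so (11) tends to $2n-1$. By (4), a dictatorship attains this ratio. ∎
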